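\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\eqm}{\overset{\circ}{=}}
\newcommand{\ti}{\pitchfork}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\id}{\operatorname{id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Ergodicity without absolute continuity]{The ergodicity criterion for homoclinic classes without absolute continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37D25. Secondary: 37A25, 37C40.}

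\begin{abstract}
We give a short proof of the criterion of F.~Rodriguez Hertz, M.~A.~Rodriguez Hertz, Tahzibi and Ures for ergodicity and non-uniform hyperbolicity of conservative diffeomorphisms. The proof does not use absolute continuity of the Pesin laminations. It compares the volume of a Bowen ball with that of a convex set, and then applies Fatou's lemma.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the ergodicity criterion announced in \cite[Theorem A]{RRTU07} and proved in \cite{RRTU11}. It is stated below as Theorem \ref{A}.

\subsection{The Hopf argument}
Throughout, $M$ is a closed Riemannian manifold of dimension $d$, $m$ is the probability measure induced by a volume form, and $f$ is a $C^{1+\alpha}$ diffeomorphism preserving $m$, with $0<\alpha\le1$.

Forward Birkhoff averages of a continuous function are constant on stable manifolds, backward averages are constant on unstable manifolds, and the two agree almost everywhere. Hopf \cite{Hopf} turned these facts into a proof of ergodicity. The difficulty is to avoid the exceptional null set when passing from one family of manifolds to the other. Anosov and Sinai \cite{AS} overcame it for uniformly hyperbolic systems by means of absolute continuity. The non-uniform version is one of the most laborious results of Pesin theory.

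\begin{theorem}[\cite{Pesin,PS}]\label{AC}
On a Pesin block with constant stable dimension, the holonomy along local stable manifolds between two smooth transversals sends Lebesgue null sets to Lebesgue null sets.
\end{theorem}

The proof of the criterion in \cite{RRTU11} rests on Theorem \ref{AC} and on its consequences for the conditional measures of partitions subordinate to the Pesin manifolds. It first proves ergodicity on the intersection of the two sets that appear in the hypothesis. A second, more delicate argument shows that these sets coincide. The later accounts known to us, \cite{JRH} and, for flows, \cite{JEP}, also go through absolute continuity.

\subsection{Bowen balls}
The proof given here uses no holonomies, conditional measures, Pesin blocks or density points, and it obtains both conclusions at once. From smooth dynamics it takes only Oseledets' theorem, the $\lambda$-lemma and the stable manifold theorem, the last of which is needed to state the criterion. Everything else is proved below.

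The idea is as follows. Near a transverse intersection of $W^s(x)$ and $W^u(y)$, Bowen balls with exponentially shrinking radii have, up to a bounded factor, the volumes of their linearizations. The linearizations are symmetric convex sets, and such sets cannot be strongly negatively correlated. So a definite proportion of points follow both the future of $x$ and the past of $y$. Integrating over $x$ and $y$ then shows that their Birkhoff averages agree.

Several ingredients have precedents. Proposition \ref{volume} is a pointwise relative of the volume lemma of Bowen and Ruelle \cite{BR}, and we prove it by the Lyapunov--Perron method. Ben Ovadia and F.~Rodriguez Hertz \cite{BO1,BO2} use Bowen balls of exponentially small radius to neutralize subexponential effects. Their estimates are at the exponential scale, whereas we need bounded errors. Climenhaga \cite{Cl} derives local product structure for Gibbs measures of Anosov diffeomorphisms from the measures of one-sided and two-sided Bowen balls. Inequality \eqref{convex} is an easy inequality of Rogers--Shephard type \cite{RS}. Lemma \ref{levinson} is known: it is a case of Ruelle's perturbation theorem \cite{Ruelle}, and we reproduce Levinson's argument for it \cite{Lev,BL}.

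\section{The criterion}

For any $x\in M$ put
\begin{align*}
W^s(x)&=\{z\in M:\ \limsup_{k\to+\infty}\tfrac1k\log\dist(f^kx,f^kz)<0\},\\
E^s(x)&=\{v\in T_xM:\ \limsup_{k\to+\infty}\tfrac1k\log|Df^kv|<0\},
\end{align*}
and define $W^u(x)$ and $E^u(x)$ in the same way using $f^{-1}$. Call $x$ \emph{forward regular} if there are a basis $\xi_1,\dots,\xi_d$ of $T_xM$ and real numbers $\chi_i$ with
\begin{equation}\label{regular}
\sum_i\chi_i=0,\qquad \limsup_{k\to+\infty}\tfrac1k\log|Df^k\xi_i|\le\chi_i .
\end{equation}
Call it \emph{backward regular} if it is forward regular for $f^{-1}$.

By Oseledets' theorem and the stable manifold theorem \cite{Pesin,Ruelle,BP}, there is an invariant set $\cR$ of full measure such that every $x\in\cR$ has these properties:
\begin{enumerate}
\item $x$ has well-defined Lyapunov exponents, and is forward and backward regular (the exponents add up to zero because $f$ preserves volume);
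\item $W^s(x)$ and $W^u(x)$ are immersed $C^1$ manifolds, whose dimensions are the numbers of negative and of positive exponents of $x$;
\item $T_qW^\sigma(x)\subset E^\sigma(q)$ for $\sigma=s,u$ and every $q\in W^\sigma(x)$.
\end{enumerate}
Property (3) is the infinitesimal form of the exponential contraction of local stable manifolds.

We write $W\ti W'$ for the set of intersection points at which the two tangent spaces together span the tangent space of $M$. Their dimensions may add up to more than $d$. For a hyperbolic periodic point $p$ with orbit $O(p)$, consider the measurable invariant sets
\begin{align*}
B^s(p)&=\{x\in\cR:\ W^s(x)\ti W^u(O(p))\ne\emptyset\},\\
B^u(p)&=\{x\in\cR:\ W^u(x)\ti W^s(O(p))\ne\emptyset\},
\end{align*}
and $B(p)=B^s(p)\cap B^u(p)$. The symbol $\eqm$ denotes equality up to a null set.

\begin{maintheorem}[\cite{RRTU07,RRTU11}]\label{A}
Suppose that $m(B^s(p))>0$ and $m(B^u(p))>0$. Then $B(p)\eqm B^s(p)\eqm B^u(p)$, and $f$ is ergodic on $B(p)$. Every $x\in B(p)$ has non-zero Lyapunov exponents, and $\dim W^\sigma(x)=\dim W^\sigma(p)$ for $\sigma=s,u$.
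\end{maintheorem}

Zero exponents are not excluded in the hypothesis. We shall deduce the theorem from a statement in which no periodic point appears. For $\varphi\in L^1(m)$ let
\[
\varphi_n^\pm=\frac1n\sum_{k=1}^n\varphi\circ f^{\pm k}.
\]
By Birkhoff's theorem, $\varphi_n^+$ and $\varphi_n^-$ converge almost everywhere and in $L^1$ to the same invariant function $\varphi^*$.

\begin{maintheorem}\label{B}
For every continuous $\varphi$ there is an $m\times m$-null set $\cN$ such that, for $(x,y)\in(\cR\times\cR)\setminus\cN$,
\[
W^s(x)\ti W^u(y)\neq\emptyset\quad\Longrightarrow\quad\varphi^*(x)=\varphi^*(y).
\]
\end{maintheorem}

The periodic point enters only through the $\lambda$-lemma \cite{Palis}. It says that if $p$ is a hyperbolic fixed point of $g$, and $\Delta$ is a disk of dimension $\dim W^u(p)$ meeting $W^s(p)$ transversally, then the sets $g^n(\Delta)$ contain disks converging in the $C^1$ topology to any given compact disk of $W^u(p)$.

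\begin{lemma}\label{lambda}
If $x\in B^s(p)$ and $y\in B^u(p)$, then $W^s(x)\ti W^u(f^Ny)\ne\emptyset$ for some $N\ge0$.
\end{lemma}

\begin{proof}
Choose $p'\in O(p)$ with $W^s(x)\ti W^u(p')\neq\emptyset$. For some iterate $y'$ of $y$, the manifold $W^u(y')$ contains a disk of dimension $\dim W^u(p')$ meeting $W^s(p')$ transversally. Apply the $\lambda$-lemma to this disk and to a power of $f$ fixing $p'$. Transverse intersections persist under $C^1$ perturbation, so some iterate of the disk meets $W^s(x)$ transversally.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\varphi$ be continuous. For almost every $(x,y)$, none of the pairs $(x,f^Ny)$ lies in $\cN$. So Lemma \ref{lambda} and Theorem \ref{B} give $\varphi^*(x)=\varphi^*(y)$ for almost every $(x,y)\in B^s(p)\times B^u(p)$. Both factors have positive measure. By Fubini's theorem, $\varphi^*$ is almost everywhere equal to a single constant on $Z=B^s(p)\cup B^u(p)$.

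The map $\varphi\mapsto\varphi^*$ is continuous on $L^1(m)$, so the same holds for every integrable $\varphi$. Thus $f$ is ergodic on $Z$. The invariant sets $B^s(p)$ and $B^u(p)$ have positive measure, so each has full measure in $Z$, and so does $B(p)$.

Finally, if $x\in B(p)$, transversality gives $\dim W^\sigma(x)\ge\dim W^\sigma(p)$ for $\sigma=s,u$. The right-hand sides add up to $d$. By (2), both inequalities are equalities and no exponent of $x$ vanishes.
\end{proof}

\section{Bowen balls and proof of Theorem \ref{B}}

The volume form defines a Lebesgue measure $\vol$ on each tangent space, and $Df$ preserves these measures.

\begin{definition}
Fix $a>0$. For a finite interval $I\subset\Z$, let $V_I(x,r)$ be the open ball with center $x$ and radius $r$ for the metric
\[
d_I(x,z)=\max_{k\in I}\,e^{a|k|}\dist(f^kx,f^kz).
\]
Its linear counterpart, of radius one, is the bounded symmetric convex set
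\[
L_I(x)=\{w\in T_xM:\ e^{a|k|}|Df^kw|<1\text{ for all }k\in I\}.
\]
\end{definition}

The following estimate concerns a single orbit. It is proved in Section \ref{s.volume}.

\begin{proposition}\label{volume}
Let $x,y\in\cR$ and $q\in W^s(x)\ti W^u(y)$. For every sufficiently small $a>0$ there are $\delta,C>0$ such that
\[
C^{-1}r^d\vol L_I(q)\le m(V_I(q,r))\le C\,r^d\vol L_I(q)
\]
for all finite intervals $I$ and all $r>0$ satisfying
\begin{equation}\label{small}
r^\alpha\sum_{j\in I}e^{-a\alpha|j|/2}\le\delta .
\end{equation}
\end{proposition}

Condition \eqref{small} holds if $r$ is small, whatever $I$ is. For a given $r$, it also holds if $I$ is far from $0$.

We shall combine the proposition with the inequality
\begin{equation}\label{convex}
\vol(U)\vol(U')\le2^d\vol(U+U')\vol(U\cap U'),
\end{equation}
valid for bounded open symmetric convex sets in $\R^d$. To see it, note that the left side equals $\int_{U+U'}\vol(U\cap(t-U'))\,dt$. Any two points of $U\cap(t-U')$ differ by an element of $2(U\cap U')$, so the integrand is at most $2^d\vol(U\cap U')$.

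\subsection{Proof of Theorem \ref{B}}
Given a rational $a>0$ and integers $n\ge K\ge1$, write $V_n^+=V_{[K,n]}$ and $V_n^-=V_{[-n,-K]}$. The correlation between the future of $x$ and the past of $y$ is measured by
\[
Q_n(x,y)=\frac{m\big(V_n^+(x,1)\cap V_n^-(y,1)\big)}{m(V_n^+(x,2))\;m(V_n^-(y,2))}.
\]
There are countably many pairs $(a,K)$, so Theorem \ref{B} follows from the next two lemmas.

\begin{lemma}
Fix $a$, $K$ and a continuous $\varphi$. For almost every $(x,y)$, if $\liminf_nQ_n(x,y)>0$ then $\varphi^*(x)=\varphi^*(y)$.
\end{lemma}

\begin{proof}
Let $\kappa_n^\pm(x,z)=1/m(V_n^\pm(x,2))$ if $z\in V_n^\pm(x,1)$, and let it be $0$ otherwise. Then
\[
Q_n(x,y)=\int\kappa_n^+(x,z)\,\kappa_n^-(y,z)\,dm(z).
\]
If $\kappa_n^\pm(x,z)\ne0$, then $x\in V_n^\pm(z,1)\subset V_n^\pm(x,2)$. Hence
\[
\int\kappa_n^\pm(x,z)\,dm(x)\le1\qquad\text{for every }z.
\]
By uniform continuity of $\varphi$, there are numbers $\eps_n\to0$ such that $|\varphi_n^\pm(x)-\varphi_n^\pm(z)|\le\eps_n$ whenever $\kappa_n^\pm(x,z)\neq0$. Integrating first in $x$ and $y$, and then in $z$, we get
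\[
\iint|\varphi_n^+(x)-\varphi_n^-(y)|\,Q_n(x,y)\,dm(x)\,dm(y)\le2\eps_n+\int|\varphi_n^+-\varphi_n^-|\,dm .
\]
The right side tends to $0$. By Fatou's lemma, the integrand on the left has lower limit $0$ at almost every $(x,y)$. Its first factor converges almost everywhere to $|\varphi^*(x)-\varphi^*(y)|$, and the lemma follows.
\end{proof}

\begin{lemma}
If $x,y\in\cR$ and $W^s(x)\ti W^u(y)\ne\emptyset$, then $\inf_nQ_n(x,y)>0$ for some $a$ and $K$.
\end{lemma}

\begin{proof}
Let $q\in W^s(x)\ti W^u(y)$. Take a rational $a>0$ so small that Proposition \ref{volume} applies and that
\[
e^{ak}\dist(f^kx,f^kq)\qquad\text{and}\qquad e^{ak}\dist(f^{-k}y,f^{-k}q)
\]
tend to $0$ as $k\to+\infty$. Take $K$ so large that both quantities are less than $1/2$ for $k\ge K$, and that \eqref{small} holds with radius $3$ on all intervals $[K,n]$ and $[-n,-K]$. Take $\rho\in(0,1/2)$ so small that \eqref{small} holds with radius $\rho$ on all intervals $[-n,n]$. The triangle inequality gives
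\begin{gather*}
V_n^+(x,1)\cap V_n^-(y,1)\supset V_{[-n,n]}(q,\rho),\\
V_n^+(x,2)\subset V_n^+(q,3),\qquad V_n^-(y,2)\subset V_n^-(q,3).
\end{gather*}
Put $U_n=L_{[K,n]}(q)$ and $U_n'=L_{[-n,-K]}(q)$. By Proposition \ref{volume} and \eqref{convex},
\[
Q_n(x,y)\ge c\,\frac{\vol L_{[-n,n]}(q)}{\vol(U_n)\vol(U_n')}
\ge\frac{2^{-d}c}{\vol(U_n+U_n')}\cdot\frac{\vol L_{[-n,n]}(q)}{\vol(U_n\cap U_n')},
\]
with $c>0$ independent of $n$. The sets $U_n+U_n'$ all lie in the bounded set $U_K+U_K'$. Moreover, $U_n\cap U_n'\subset tL_{[-n,n]}(q)$ for some $t$ independent of $n$, because the finitely many missing constraints, those with $|k|<K$, hold up to a fixed factor on the bounded set $U_K$. So both fractions on the right are bounded away from zero.
\end{proof}

\section{Volume of Bowen balls}\label{s.volume}

It remains to prove Proposition \ref{volume}. We begin with two facts about the derivative along the orbit of $q$.

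\subsection{The linear equation}
Let $b_1,\dots,b_d$ be the standard basis of $\R^d$. At a forward regular point $x$, with $\xi_i$ and $\chi_i$ as in \eqref{regular}, put $\Lambda=\operatorname{diag}(e^{\chi_i})$. For $k\ge0$ define $\Phi_k:\R^d\to T_{f^kx}M$ by $\Phi_kb_i=e^{-k\chi_i}Df^k\xi_i$. The columns of $\Phi_k$ grow subexponentially, and they span a parallelepiped of constant volume. By Cramer's rule, for every $\eps>0$,
\begin{equation}\label{frames}
Df\,\Phi_k=\Phi_{k+1}\Lambda,\qquad\|\Phi_k\|,\ \|\Phi_k^{-1}\|\le C_\eps e^{\eps k}.
\end{equation}

\begin{lemma}\label{levinson}
If $x$ is forward regular, so is every $q\in W^s(x)$.
\end{lemma}

\begin{proof}
For large $k$, identify $T_{f^kq}M$ with $T_{f^kx}M$ by parallel transport along the shortest geodesic. By \eqref{frames} and H\"older continuity,
\[
\Phi_{k+1}^{-1}\,Df(f^kq)\,\Phi_k=\Lambda+E_k
\]
with $\|E_k\|$ exponentially small. Fix $i$, put $\Lambda_i=e^{-\chi_i}\Lambda$, and let $\Pi_i$ be the projection onto the coordinates $l$ with $\chi_l<\chi_i$. Consider, for $k\ge k_0$, the equation
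\[
u_k=b_i+e^{-\chi_i}\sum_{k_0\le j<k}\Lambda_i^{k-j-1}\Pi_iE_ju_j
-e^{-\chi_i}\sum_{j\ge k}\Lambda_i^{k-j-1}(\id-\Pi_i)E_ju_j .
\]
The matrices in front of $E_j$ have norm at most $1$. So for large $k_0$ the contraction principle gives a bounded solution, with $u_{k_0}$ as close to $b_i$ as we wish. The sequence $v_k=e^{k\chi_i}u_k$ satisfies $v_{k+1}=(\Lambda+E_k)v_k$. Hence $\Phi_kv_k$ is an orbit of $Df$ over the orbit of $q$, with exponent at most $\chi_i$. The $d$ orbits obtained in this way are independent at time $k_0$. Pulling them back to $q$ gives a basis satisfying \eqref{regular}.
\end{proof}

From now on, $q$ is as in Proposition \ref{volume} and $q_k=f^kq$. By Lemma \ref{levinson}, applied to $f$ and to $f^{-1}$, the point $q$ is forward and backward regular. By transversality and (3),
\begin{equation}\label{span}
E^s(q)+E^u(q)=T_qM .
\end{equation}
In the next lemma, the weight $e^{a|k|}$ lets us treat neutral directions as if they were expanding.

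\begin{lemma}\label{split}
For every sufficiently small $a>0$ there are $C>0$ and linear maps $P_j:T_{q_j}M\to T_{q_j}M$, $j\in\Z$, such that
\begin{align*}
e^{a|k|}\|Df^{k-j}P_j\|&\le Ce^{(1+\alpha/2)a|j|}&&\text{for }k\ge j,\\
e^{a|k|}\|Df^{k-j}(\id-P_j)\|&\le Ce^{(1+\alpha/2)a|j|}&&\text{for }k\le j .
\end{align*}
\end{lemma}

\begin{proof}
Replacing $f$ by $f^{-1}$ exchanges the roles of $P_j$ and $\id-P_j$, so it is enough to treat $j\ge0$. Take a basis as in \eqref{regular} at $q$. By \eqref{frames}, $E^s(q)$ is spanned by the $\xi_i$ with $\chi_i<0$. Adding vectors of $E^s(q)$ to the other $\xi_i$ therefore gives another basis satisfying \eqref{regular}. By \eqref{span}, we may thus assume that $\xi_i\in E^u(q)$ whenever $\chi_i\ge0$.

Let $\Pi$ be the projection onto the coordinates with $\chi_i<0$, and put $P_j=\Phi_j\Pi\Phi_j^{-1}$. Let $a$ be so small that $\chi_i\le-2a$ for these coordinates, and that $e^{a|k|}\|Df^k|_{E^u(q)}\|$ is bounded for $k\le0$. Use \eqref{frames} with $\eps=a\alpha/4$. For $k\ge0$ we have $Df^{k-j}=\Phi_k\Lambda^{k-j}\Phi_j^{-1}$, and hence
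\begin{align*}
e^{ak}\|Df^{k-j}P_j\|&\le C_\eps^2e^{(a+\eps)k-2a(k-j)+\eps j}&&(k\ge j),\\
e^{ak}\|Df^{k-j}(\id-P_j)\|&\le C_\eps^2e^{(a+\eps)k+\eps j}&&(0\le k\le j).
\end{align*}
Both bounds are at most $C_\eps^2e^{(a+2\eps)j}$, as required. The case $k<0$ follows from the case $k=0$, because $Df^{-j}(\id-P_j)$ takes its values in $E^u(q)$.
\end{proof}

\subsection{Proof of Proposition \ref{volume}}
We construct a map with bounded Jacobian that sends orbit segments of $f$ to orbit segments of $Df$. In exponential charts of a fixed small radius, write
\[
f_k=\exp_{q_{k+1}}^{-1}\circ f\circ\exp_{q_k}=A_k+h_k,\qquad A_k=Df(q_k).
\]
Then $h_k(0)=0$ and $\|Dh_k(v)\|\le H|v|^\alpha$, with $H$ independent of $k$. Let $i=\min I$ and $I'=I\setminus\{i\}$. Consider the space of sequences
\[
X=\bigoplus_{k\in I}T_{q_k}M,\qquad\|v\|=\max_{k\in I}e^{a|k|}|v_k|,
\]
and its open ball $X_t$ of radius $t$ about $0$. By \eqref{small}, $re^{-a|k|}\le\delta^{1/\alpha}$ for $k\in I$. So, for small $\delta$, the coordinates of any $v\in X_r$ lie in the charts. Orbit segments of $f$ and of $Df$ are, respectively, the zeros of
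\[
F(v)=\big(v_j-f_{j-1}(v_{j-1})\big)_{j\in I'}\quad\text{and}\quad
F_0(v)=\big(v_j-A_{j-1}v_{j-1}\big)_{j\in I'} .
\]

\smallskip
\noindent\emph{The map.} For $j\in I'$ define $G_j:T_{q_j}M\to X$ by
\[
(G_ju)_k=\begin{cases}Df^{k-j}P_ju,&k\ge j,\\-Df^{k-j}(\id-P_j)u,&k<j.\end{cases}
\]
The sequence $F_0(G_ju)$ equals $u$ in position $j$ and vanishes elsewhere. Therefore the map
\[
T:X_r\to X,\qquad T(v)=v-\sum_{j\in I'}G_jh_{j-1}(v_{j-1}),
\]
satisfies $F_0\circ T=F$. The derivative $R_j$ of the $j$-th term of the sum has rank at most $d$. By Lemma \ref{split},
\[
\|R_j\|\le Ce^{(1+\alpha/2)a|j|}\cdot H\big(re^{-a|j-1|}\big)^\alpha\cdot e^{-a|j-1|}
\le C'r^\alpha e^{-a\alpha|j|/2}.
\]
If $\delta$ is small, \eqref{small} gives $\sum_j\|R_j\|\le1/4$ throughout $X_r$. Since $T(0)=0$, the contraction principle shows that $T$ is a $C^1$ diffeomorphism onto its image, and that $X_{r/2}\subset T(X_r)\subset X_{2r}$.

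An orbit segment is determined by its first entry $v_i$. The first entries of the zeros of $F$ in $X_r$ form the open set $\Omega=\exp_{q_i}^{-1}(f^iV_I(q,r))$. Those of the zeros of $F_0$ in $X_t$ form the set $t\,Df^iL_I(q)$. So $T$ induces an injective $C^1$ map $\Psi:\Omega\to T_{q_i}M$ with
\begin{equation}\label{sandwich}
\tfrac r2\,Df^iL_I(q)\subset\Psi(\Omega)\subset2r\,Df^iL_I(q).
\end{equation}

\smallskip
\noindent\emph{Its Jacobian.} The changes of variables $S(v)=(v_i,F(v))$ and $S_0(v)=(v_i,F_0(v))$ are triangular, with Jacobian $1$. Since $F_0\circ T=F$, the map $S_0\circ T\circ S^{-1}$ has the form $(u,\eta)\mapsto(\widetilde\Psi(u,\eta),\eta)$, where $\widetilde\Psi(u,0)=\Psi(u)$. Hence $\det D\Psi=\det DT$ at corresponding points.

To estimate the determinant of $DT=\id-\sum_jR_j$, subtract the $R_j$ from the identity one at a time. Each intermediate operator $Y$ has $\|Y^{-1}\|\le2$. Subtracting $R_j$ from it multiplies the determinant by $\det(\id-Y^{-1}R_j)$. The operator $Y^{-1}R_j$ has at most $d$ non-zero eigenvalues, each of modulus at most $2\|R_j\|$. Thus
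\[
2^{-d}\le\prod_j(1-2\|R_j\|)^d\le|\det DT|\le\prod_j(1+2\|R_j\|)^d\le2^d .
\]

With \eqref{sandwich} and the invariance of $\vol$, this gives
\[
4^{-d}r^d\vol L_I(q)\le\vol\Omega\le4^dr^d\vol L_I(q).
\]
Finally, $m(V_I(q,r))=m(\exp_{q_i}\Omega)$ by invariance of $m$, and the exponential charts distort volume by a uniformly bounded factor. This proves Proposition \ref{volume}, and with it Theorems \ref{B} and \ref{A}. \qed

\end{document}
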